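# The parabolicity condition for systems driven by Young, Brownian and rough signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study systems of evolution equations driven by a fractional Brownian motion with Hurst index $H\in(1/3,1)$. The drift has order $a$ and the noise has the critical order $aH$. We show that parabolicity is decided by one number, the largest Lyapunov exponent $\lambda_*$ of the principal symbol. If $\lambda_*<0$, fully nonlinear systems are pathwise locally well posed and their solutions become smooth at once. No coercivity, smallness or commutativity is assumed. If $\lambda_*>0$, a linear system almost surely has no local solution for generic smooth data, even in distributions. Smooth coefficients suffice for $H\le1/2$. In the Young case $H>1/2$, Gevrey coefficients suffice and smooth ones do not.

## 1. Introduction

### 1.1 The problem and earlier results

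Addona, Lorenzi and Tessitore [1] proved that mild solutions of the Young equation $dy=Ay\,dt+\sigma(y)\,dx$ become classical at once when $\sigma$ loses no derivatives. They treated rough signals and bounded linear $\sigma$ in [2]. The underlying question is which equations driven by an irregular signal are *parabolic*, that is, well posed and smoothing. Without noise the answer is Petrovskii's condition.

Suppose the drift has order $a$ and the signal scales like $t^H$. The noise then competes with the drift when its order is $aH$. The basic case is a second-order system with Brownian gradient noise. The best results I know are these.

- **Below the critical order** there is a general pathwise theory. It was started by Gubinelli and Tindel [3], and extended to unbounded noise by Gerasimovičs, Hocquet and Nilssen [4] and to quasilinear equations by Hocquet and Neamţu [5]. See also [6].
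- **At the critical order**, pathwise results use special structure: scalar equations [7], or the energy cancellations of transport noise [8].
- **Itô theory** uses coercivity [9] or stochastic maximal $L^p$-regularity with $p\ge2$ [10]. For systems with variable coefficients, Du, Liu and Zhang [11] give a sufficient $p$-dependent coercivity condition.
- **For constant coefficients**, Brzeźniak and Veraar [12] find the exact $L^p$ condition in an explicitly solvable model. Lototsky and Zhong [13] ask for the extension of Petrovskii's condition to stochastic systems, and give a mean-square criterion.

We find the almost sure condition for general systems with variable and nonlinear coefficients.

### 1.2 Setting

Fix $H\in(1/3,1)$. Let $W=(W^1,\dots,W^m)$ be a fractional Brownian motion with its canonical geometric rough path lift $\mathbf W$. Integrals are rough integrals. They are Young integrals if $H>1/2$, and the pathwise form of Stratonovich integrals if $H=1/2$. Put $W^0_t=t$, $a_0=a>0$, and $a_k=aH$ for $k\ge1$.

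On the torus $\mathbb T^d$, with $D=-i\nabla$, consider the $\mathbb R^q$-valued system
$$du=\sum_{k=0}^mF_k\big(x,\mu_k(D)u\big)\,dW^k,\qquad u(0)=u_0.\tag{1}$$
Each $\mu_k$ is matrix valued and satisfies $\mu_k(-\xi)=\overline{\mu_k(\xi)}$. For $\xi\ne0$ it is a finite sum of smooth homogeneous functions with degrees in $[0,a_k]$. Its part of degree $a_k$ is denoted $\mu_k^0$. For $a=2$ and $H=1/2$, this includes every system
$$du=F_0(x,u,\nabla u,\nabla^2u)\,dt+\sum_{k\ge1}F_k(x,u,\nabla u)\circ dW^k .$$

A function is *admissible* if it is $C^\infty$ when $H\le1/2$, and Gevrey when $H>1/2$. Gevrey means that, for some $s$, we have $|\partial^\alpha F|\le C^{|\alpha|+1}|\alpha|!^{s}$ on each compact set.

For a tuple $\theta=(\theta_0,\dots,\theta_m)$ of complex square matrices, let $\Phi_\theta$ solve $d\Phi=\sum_k\theta_k\Phi\,dW^k$ with $\Phi(0)=\mathrm{Id}$. Its top Lyapunov exponent is the deterministic number
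$$\lambda(\theta)=\lim_{t\to\infty}t^{-1}\log|\Phi_\theta(t)|.$$
The *symbols* of (1) at $u_0$, and their largest exponent, are
$$\theta_k(x,\xi)=\partial_yF_k\big(x,\mu_k(D)u_0(x)\big)\,\mu_k^0(\xi)\quad(|\xi|=1),\qquad \lambda_*=\max_{x,\ |\xi|=1}\lambda(\theta(x,\xi)).$$

Fix $1/3<\gamma<\gamma'<\min(H,1/2)$. For an interval $I=[t_0,t_1]$, let $\mathcal D(I)$ be the space of controlled paths $Y_t-Y_s=Y'_s(W_t-W_s)+R^Y_{s,t}$, with norm
$$\|Y\|_{\mathcal D(I)}=\|Y\|_\infty+\|Y'\|_\infty+[Y']_\gamma+[R^Y]_{2\gamma}.$$
We abbreviate $\|Y\|_t=\|Y\|_{\mathcal D([t,t_1])}$. Define $\nu$ and a weight $\omega$ by
$$\begin{aligned}&\nu=1,&&\omega(t,N)=\log(e+N)&&\text{if }H\le\tfrac12,\\&\nu=\tfrac1{2-2H},&&\omega(t,N)=\log(e+N)+\log^\nu(1+tN^a)&&\text{if }H>\tfrac12.\end{aligned}$$
With $\langle\xi\rangle=e+|\xi|$, $r\in\mathbb R$ and $n\ge0$, put
$$|u_0|_r=\sup_\xi\langle\xi\rangle^r|\hat u_0(\xi)|,\qquad \|u\|_{r,I}=\sup_\xi\langle\xi\rangle^r\|\hat u(\xi)\|_{\mathcal D(I)},$$
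$$[\![u]\!]_{n,I}=\sup_{\xi}\sup_{t\in I}e^{n\omega(t,|\xi|)}\|\hat u(\xi)\|_t .$$
Thus $[\![u]\!]_{n,I}\ge\|u\|_{n,I}$, with equality if $H\le1/2$. Set $n_1=a+d+1$.

A *solution* on $I$ has $\|u\|_{r,I}<\infty$ for some $r$, and each Fourier coefficient satisfies the integral form of (1) as an identity of controlled paths. We allow any $r$ for linear equations and require $r\ge n_1$ otherwise. A solution is *smooth on $I$* if $\|u\|_{r,I}<\infty$ for all $r$.

### 1.3 Results

**Theorem 1 (linear dichotomy).** Let $F_k(x,y)=c_k(x)y$ with $c_k$ admissible.

(a) Suppose $\lambda_*<0$. Almost surely, for every distribution $u_0$ and every $T$, equation (1) has a unique solution on $[0,T]$. It is smooth on $[s,T]$ for every $s>0$. Moreover,
$$\|u\|_{r,[0,T]}\le C_{r,T}\,|u_0|_{r+\kappa}\qquad(r\in\mathbb R),$$
where $\kappa$ is deterministic and $C_{r,T}$ is random.

(b) Suppose $\lambda_*>0$. Almost surely, the data $u_0\in C^\infty$ that admit a solution on some interval $[0,\tau]$, $\tau>0$, form a meagre subset of $C^\infty$.

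**Theorem 2 (fully nonlinear systems).** Let $\Sigma\subset\{\lambda<0\}$ be compact. There are deterministic $n_0$ and $\kappa$ such that, almost surely, the following holds for all admissible $F_k$, all $n\ge n_0$, and all $u_0$ in the Sobolev space $\mathsf H^{n+\kappa+1}$ whose symbols lie in $\Sigma$.

1. For some $\tau>0$ there is a solution with $[\![u]\!]_{n,[0,\tau]}<\infty$. It is unique among solutions with finite $[\![\cdot]\!]_{n_0}$-norm.
2. It is smooth on $[s,\tau]$ for every $s>0$, and on $[0,\tau]$ if $u_0\in C^\infty$.
3. The time $\tau$ is uniform on a neighbourhood of $u_0$. On that neighbourhood the solution map is Lipschitz into the norm $\|\cdot\|_{n_1,[0,\tau]}$.

In particular, the theorem applies to every smooth $u_0$ with $\lambda_*<0$.

**Proposition 3.** Let $H>1/2$ and $d=q=m=1$. There is $f\in C^\infty(\mathbb T)$ such that
$$du=(-|D|^au+f)\,dt+|D|^{aH}u\,dW,\qquad u(0)=0,$$
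almost surely has no solution on any interval $[0,\tau]$, although $\lambda_*=-1$.

The value $\lambda_*=0$ decides nothing. It occurs for $du=0$, which is well posed without smoothing, and for $du=-|D|^{a/2}u\,dt$, which is smoothing. It also occurs for $du=|D|^{aH}u\,dW$, which is ill posed. We do not optimise $n_0$ or $\kappa$, and we do not treat boundaries.

**Method.** There is no energy inequality. Also, $W$ is not $H$-Hölder, so high frequencies can be strongly amplified at exceptional times. We bound the total amplification at frequency $N$ by $e^{\kappa\omega(t,N)}$ and show that the transfer between frequencies is smaller still. The tools are classical: Agmon weights, the wave packets of Córdoba and Fefferman, Bony's paralinearisation, and the Lax–Mizohata argument for ill-posedness.

## 2. Examples

**Known conditions.** If the $\theta_k$ commute, then $\lambda(\theta)$ is the largest real part of an eigenvalue of $\theta_0$, since $W_t/t\to0$. This gives Petrovskii's condition for subcritical noise. It also gives the classical stochastic parabolicity condition for real scalar second-order equations.

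For $H=1/2$, let $A=\theta_0+\frac12\sum_{k\ge1}\theta_k^2$ be the Itô drift. The coercivity condition $A+A^*+\sum_{k\ge1}\theta_k^*\theta_k<0$ makes $\mathbb E|\Phi_\theta(t)|^2$ decay exponentially. It therefore implies $\lambda(\theta)<0$.

In the next two examples, $d=1$ and
$$S_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$

**A threshold that no fixed moment reaches.** Let $H=1/2$ and $q=4$, and consider
$$du=u_{xx}\,dt+\beta(x,u)\sum_{k=1}^2(S_k\otimes J)u_x\circ dW^k .$$
The symbol equation splits into the two systems $dv=-v\,dt\pm\beta\sum_kS_kv\circ dW^k$. For real $v$ we have $\sum_k\langle S_kv,v\rangle^2=|v|^4$. Itô's formula gives
$$|v_t|=|v_0|\exp\big((\beta^2-1)t+\beta\tilde W_t\big)$$
for a Brownian motion $\tilde W$. Hence $\lambda=\beta^2-1$, and the threshold is $\beta^2=1$. For constant $\beta$, estimates in $L^p(\Omega)$ already fail when $\beta^2>2/(2+p)$. Mean-square theory stops at $\beta^2=1/2$.

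**Noise can create parabolicity.** For any $H$, consider
$$du=-\mathrm{diag}(3,-1)|D|^au\,dt+\beta S_2|D|^{aH-1}u_x\,dW .$$
When $\beta=0$, the second component solves a backward heat equation.

Here $\theta_1=\pm i\beta S_2$. The unitary change $y=e^{-\theta_1W_t}v$ turns the symbol equation into $\dot y=-(\mathrm{Id}+2S_1e^{2\theta_1W_t})y$. As $\beta\to\infty$,
$$\mathbb E\Big|\int_0^te^{2i\beta W_s}ds\Big|^2=\iint_{[0,t]^2}e^{-2\beta^2|s-r|^{2H}}ds\,dr\to0 .$$
Integration by parts gives $\log|\Phi_\theta(1)|\to-1$ in probability, and this variable is bounded in absolute value by $3$. So $\lambda\le\mathbb E\log|\Phi_\theta(1)|<0$ for large $\beta$, and the system is well posed and smoothing. The mechanism at symbol level is that of Arnold, Crauel and Wihstutz [14].

## 3. Preliminaries

Fix $T$ and consider equations on intervals $I\subset[0,T]$. The letter $N$ denotes a large power of $2$. In pathwise estimates, $C$ and $N_0$ may depend on $\mathbf W$, on $T$, and on the stated indices and bounds. They never depend on $N$, on $I$, or on the cutoff $\Lambda$ introduced in Section 5.

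### Weights

Put $Q=N^{1/10}$ if $H\le1/2$, and $Q=\exp((\log\log N)^2)$ if $H>1/2$. For $s\le t$, $\epsilon>0$ and large $N$,
$$\omega(t,N)\le\omega(s,N)+\epsilon N^a(t-s)+C_\epsilon,\tag{2}$$
$$\omega(t,N/Q^2)\ge\tfrac34\,\omega(t,N).\tag{3}$$
Both are immediate if $H\le1/2$. Otherwise, (2) holds because the derivative of $\log^\nu(1+y)$ tends to zero. Inequality (3) follows from $(y+z)^\nu\le(1+\epsilon)y^\nu+C_\epsilon z^\nu$ and $\log^\nu Q=o(\log N)$.

We write $\mathfrak o_N$ for a *negligible* quantity, meaning one that is $O(e^{-r\log^\nu N})$ for every $r$. Then $\mathfrak o_N\le C_re^{-r\omega(t,N)}$ for $t\le T$. Note that $\exp(-\epsilon Q^\epsilon)$ is negligible for every $\epsilon>0$.

### Standard facts on rough paths

See [15] for (R1), and [15, 16] for (R2).

**(R1)** In $\mathcal D(I)$ we have $\|YZ\|\le C\|Y\|\|Z\|$ and
$$\|g(Y)\|\le C\|g\|_{C^2(\{|y|\le\|Y\|_\infty\})}(1+\|Y\|)^2 .$$
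The ordinary product rule holds for rough integrals. With $\rho=\gamma'-\gamma$,
$$\Big\|\int_{t_0}^{\cdot}Y\,dW^k\Big\|_{\mathcal D(I)}\le|Y_{t_0}|+C|I|^\rho\|Y\|_{\mathcal D(I)}.\tag{4}$$
The norm on a union of two adjacent intervals is at most $C$ times the sum of the two norms. For $h\le1$, the norm on $I$ is at most $Ch^{-1}$ times the supremum of the norms on subintervals of length at most $h$.

**(R2)** A linear equation $dz=\sum_kL_kz\,dw^k$ with controlled bounded-operator coefficients has a unique propagator. The propagator is bounded and locally Lipschitz in $L$. The constants depend only on bounds for $L$, for the rough path $\mathbf w$, and for the length of the interval. For constant $L$, the propagator is the series of iterated integrals. Those of length $j$ are bounded by $C^j/\Gamma(j\gamma+1)$.

**(R3)** For $\mathbf w$ on $[0,B]$, let $\mathcal N(\mathbf w)\ge1$ be the number of intervals in the greedy partition into intervals of homogeneous $1/\gamma$-variation at most one. If the controlled norm of $L$ is at most $M$, all propagators within $[0,B]$ have norm at most $\exp(C_{M,B}\,\mathcal N(\mathbf w))$. To see this, apply (R2) on each greedy interval, after reparametrising by time plus the variation control.

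For fractional Brownian motion, $\mathcal N$ has exponential moments of all orders. This is the theorem of Cass, Litterer and Lyons [17]; see also [18, §3].

### Two probabilistic lemmas

**Lemma 4.**

(i) The function $\lambda$ is upper semicontinuous and invariant under simultaneous conjugation.

(ii) For $r,s\ge0$, we have $\lambda(r^a\theta_0-s,\,r^{aH}\theta_1,\dots,r^{aH}\theta_m)=r^a\lambda(\theta)-s$.

(iii) If $\Theta\subset\{\lambda<0\}$ is compact, then $\mathbb E\log\sup_{\theta\in\Theta}|\Phi_\theta(B)|<0$ for some integer $B$.

*Proof.* Apply (R3) to $\Phi_\theta$ and to its inverse. This dominates $|\log|\Phi_\theta(j)||$ by an integrable variable, locally uniformly in $\theta$. The increments of $W$ are stationary and mixing. Kingman's theorem therefore gives the existence of $\lambda$ and the formula
$$\lambda(\theta)=\inf_jj^{-1}\mathbb E\log|\Phi_\theta(j)|.$$
This is an infimum of continuous functions, which gives semicontinuity. Conjugation invariance is clear, and (ii) is self-similarity.

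For (iii), dominated convergence lets us cover $\Theta$ by finitely many bounded open sets $O_i$ with $\mathbb E\log\sup_{O_i}|\Phi_\theta(B_i)|<0$ for some integers $B_i$. Let $B$ run through the common multiples of the $B_i$. By submultiplicativity, $B^{-1}\log\sup_\Theta|\Phi_\theta(B)|$ is at most the maximum of finitely many Birkhoff averages. Each of these converges in $L^1$ to a negative constant. ∎

**Lemma 5.** Let $\mathbf w_i$ consist of the increments of $\mathbf W$ on $[iB,(i+1)B]$. There is $C$ such that, with $p_j=Cj^{1-1/\nu}$, every measurable $f\ge0$ satisfies
$$\mathbb E\prod_{i=0}^{j-1}f(\mathbf w_i)\le\big(\mathbb Ef(\mathbf w_0)^{p_j}\big)^{j/p_j}.$$

*Proof.* We use the following inequality of Chen, Dafnis and Paouris [19, Theorem 1]. If the covariance of a centred Gaussian vector $(X_i)_i$ is at most $p$ times its block diagonal, then $\mathbb E\prod f_i(X_i)\le\prod\|f_i(X_i)\|_p$ for $f_i\ge0$.

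Let $Z_i=\int\phi_i\cdot dW$, where $\phi_i$ is a step function supported in the $i$-th block. Then $\|Z_i\|_2^2=c_H\int|\hat\phi_i(\tau)|^2|\tau|^{1-2H}d\tau$. Extend any $C^1$ function $g$ on that block to a compactly supported one. By Cauchy–Schwarz in the Fourier variable,
$$\Big|\int\phi_ig\Big|\le C\|Z_i\|_2\|g\|_{C^1}.$$
For $|i-i'|\ge2$, apply this in each variable:
$$|\mathbb EZ_iZ_{i'}|=H|2H-1|\,\Big|\iint\phi_i(s)\cdot\phi_{i'}(t)|t-s|^{2H-2}ds\,dt\Big|\le C|2H-1|\,|i-i'|^{2H-2}\|Z_i\|_2\|Z_{i'}\|_2 .$$
Schur's test gives $\operatorname{Var}\sum_{i<j}Z_i\le Cj^{(2H-1)_+}\sum_{i<j}\operatorname{Var}Z_i$, and $(2H-1)_+=1-1/\nu$.

This proves the lemma when $f$ depends on finitely many increments. In general, condition $f(\mathbf w_i)$ on finer and finer dyadic increments in its own block. Then use martingale convergence, Fatou's lemma and Jensen's inequality. ∎

## 4. Stability at one frequency

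Let $L=(L_0,\dots,L_m)$ be bounded operators on a Hilbert space. We say that $L$ is *$\epsilon$-modelled on $\Theta$* if there are an isometry $V$ into some space $L^2(Y;\mathbb C^q)$ and a measurable map $\theta:Y\to\Theta$ such that $\|VL_k-\theta_kV\|\le\epsilon$ for all $k$.

**Proposition 6.** Let $\Theta\subset\{\lambda<0\}$ be compact. There are deterministic $\epsilon,b,\kappa_2>0$, independent of $T$, such that the following holds almost surely for all $M$ and $n\ge0$. Suppose that $N\ge N_0$, that $\|L\|_{\mathcal D(I)}\le M$, that every $L(t)$ is $\epsilon$-modelled on $\Theta$, and that
$$dz=\sum_k(N^{a_k}L_kz+g_k)\,dW^k .$$
Then, for $t\in I$,
$$\|z\|_t\le Ce^{\kappa_2\omega(t_0,N)-bN^a(t-t_0)}|z_{t_0}|+Ce^{-n\omega(t,N)}\sup_{s\in I}e^{(n+\kappa_2)\omega(s,N)}\|g\|_s .$$

*Proof.* **Step 1: one block.** Take $B$ from Lemma 4. For a rough path $\mathbf w$ on $[0,B]$, put $\mathfrak g(\mathbf w)=\sup_\Theta|\Phi_\theta(B;\mathbf w)|$.

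Divide $[0,\infty)$ into blocks of length $BN^{-a}$. On the $i$-th block, stretch time by $N^a$ and multiply the increments of $W$ by $N^{aH}$. This gives rough paths $(\mathbf w_{N,i})_i$ with the law of $(\mathbf w_i)_i$. The homogeneous equation becomes $dz=\sum_k\tilde L_kz\,dw^k$.

If $\epsilon\le1$, then $\|\tilde L_k\|_\infty\le\sup_\Theta|\theta|+1$. The other three terms in its controlled norm add up to at most $MN^{-a\gamma}$. So for large $N$, (R3) bounds the propagator over any part of the block by $\exp(C_1\mathcal N(\mathbf w_{N,i}))$, with $C_1$ deterministic and independent of $M$. Define
$$\ell(\mathbf w)=\begin{cases}\log(\mathfrak g(\mathbf w)+\epsilon_0)&\text{if the $\gamma'$-Hölder rough path norm of $\mathbf w$ is at most }R,\\ C_1\mathcal N(\mathbf w)&\text{otherwise.}\end{cases}$$
Fix $\epsilon_0$ small and then $R$ large, so that $\mathbb E\ell(\mathbf w_0)<0$.

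We claim that the propagator over a full block has norm at most $e^{\ell(\mathbf w_{N,i})}$. Only the first case needs proof. By (R2), replacing $\tilde L$ by its initial value changes the propagator by at most $C_RMN^{-a\gamma}$. For the frozen operators,
$$\|VL_{k_1}\cdots L_{k_j}-\theta_{k_1}\cdots\theta_{k_j}V\|\le jC^{j-1}\epsilon .$$
Summing the series of iterated integrals bounds their propagator by $\mathfrak g+C_R\epsilon$. The claim follows for large $N$ once we fix $\epsilon$ with $C_R\epsilon\le\epsilon_0/2$.

**Step 2: many blocks.** The variable $\ell(\mathbf w_0)$ has negative mean and all exponential moments. Hence $\mathbb Ee^{\beta(\ell+2b_0)}\le1$ for some $\beta,b_0>0$. Lemma 5 and Markov's inequality give, for $r\ge0$,
$$\mathbb P\Big(\sum_{l=i}^{i+j-1}\ell(\mathbf w_{N,l})>r-b_0j\Big)\le e^{-\beta(r+b_0j)/p_j}\le e^{-b_1(r+j)^{1/\nu}}$$
with $b_1>0$. Take $r=\kappa_0(\log N+\log^\nu(1+i))$. For large $\kappa_0$, these probabilities are summable over all $i\ge0$, $j\ge1$ and dyadic $N$.

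Also $\mathbb P(C_1\mathcal N>\log N)=O(N^{-l})$ for every $l$. By Borel–Cantelli, almost surely for large $N$, none of the events above occurs and every partial block in $[0,T]$ contributes a factor at most $N$.

An interval $[s,t]$ consists of at most two partial blocks and $j\ge N^a(t-s)/B-2$ full ones. The first full block has index $i\le sN^a+1$. So the propagator satisfies
$$\|U(t,s)\|\le e^{\kappa_1\omega(s,N)-bN^a(t-s)},\tag{5}$$
with $b=b_0/B$ and a deterministic $\kappa_1$.

**Step 3: forcing.** Put $K_0=(a+1)/\rho$. On an interval $J$ starting at $s$, with $|J|\le N^{-K_0}$, inequality (4) and absorption give
$$\|z\|_{\mathcal D(J)}\le C\big(N^a|z_s|+\|g\|_{\mathcal D(J)}\big).\tag{6}$$
Patching these intervals yields
$$\|z\|_t\le CN^{K_0+a}\Big(\sup_{[t,t_1]}|z|+\|g\|_t\Big).\tag{7}$$
Divide $[t_0,t]$ into at most $CN^{K_0}$ such intervals $[s_i,s_{i+1}]$. Then
$$z_t=U(t,t_0)z_{t_0}+\sum_iU(t,s_{i+1})\big(z_{s_{i+1}}-U(s_{i+1},s_i)z_{s_i}\big).$$
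By (6) with zero initial value, the $i$-th bracket has norm at most $C\|g\|_{s_i}$.

Let $G$ be the supremum in the statement. By (5) and (2), the sum is bounded by
$$CN^{K_0}G\sup_{t_0\le s\le t}e^{-(n+\kappa_2-\kappa_1)\omega(s,N)-bN^a(t-s)}\le CN^{K_0}G\,e^{-(n+\kappa_2-\kappa_1)\omega(t,N)}.$$
The resulting bound for $|z_t|$ decreases in $t$. Insert it into (7), with $\kappa_2=\kappa_1+2K_0+a$. ∎

## 5. Localisation in frequency

We need approximate equations that keep the exponent negative. Fix a Lipschitz radial function $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $\Lambda\in[1,\infty]$ put
$$\mu_k^\Lambda(\xi)=\chi(\xi/\Lambda)^{a_k}\mu_k(\xi),\qquad\psi^\Lambda(\xi)=(1-\chi(\xi/\Lambda))|\xi|^a .$$
The approximate equation is
$$du=\sum_kF_k(x,\mu_k^\Lambda(D)u)\,dW^k-\psi^\Lambda(D)u\,dt.\tag{8}$$
For $\Lambda=\infty$ it is (1).

Write $c^\flat$ for the part of $c$ with frequencies $|\eta|\le N/Q$. Put
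$$\mathcal A_N=\{N/4\le|\eta|\le2N\},\qquad\langle f\rangle_{r,N}=\max_{\eta\in\mathcal A_N}\sup_{t\in I}e^{r\omega(t,N)}\|\hat f(\eta)\|_t .$$
The *symbols* of coefficients $c_k(t,x)$ are the tuples $(c_k(t,x)\mu_k^0(\xi))_k$ with $|\xi|=1$.

**Proposition 7.** Let $\Theta_0\subset\{\lambda<0\}$ be compact. There are deterministic $b>0$ and $\kappa\ge a$ such that the following holds almost surely. Suppose that $c$ has its symbols in $\Theta_0$, that $\sum_\eta\langle\eta\rangle\|\hat c(\eta)\|_{\mathcal D(I)}\le M$, and that
$$dv=\sum_k\big(c_k^\flat\mu_k^\Lambda(D)v+f_k\big)dW^k-\psi^\Lambda(D)v\,dt .$$
Then, for $n\ge0$, $r\in\mathbb R$, $N\ge N_0$, $N/2\le|\xi|\le N$ and $t\in I$,
$$\begin{aligned}\|\hat v(\xi)\|_t\le{}&Ce^{\kappa\omega(t_0,N)-bN^a(t-t_0)}\max_{\eta\in\mathcal A_N}|\hat v(t_0,\eta)|\\&+Ce^{-n\omega(t,N)}\langle f\rangle_{n+\kappa,N}+\mathfrak o_N\big(\|v\|_{r,I}+\|f\|_{r,I}\big).\end{aligned}$$

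*Proof.* **Step 1: an exponential weight.** Let
$$\varpi(\xi)=\exp\big(-Q\operatorname{dist}(|\xi|/N,[\tfrac12,1])\big),\qquad z=\varpi(D)v .$$
Outside $\mathcal A_N$ the distance is at least $\frac18+\frac{|\xi|}{4N}$. Hence, for every $l\ge0$,
$$\sum_{\xi\notin\mathcal A_N}\varpi(\xi)\langle\xi\rangle^l\le CN^{l+d}e^{-Q/8}=\mathfrak o_N .\tag{9}$$
For $|\eta|\le N/Q$ we have $|\varpi(\xi+\eta)/\varpi(\xi)-1|\le2Q|\eta|/N$. Put $\tilde c_k=\varpi(D)c_k^\flat\varpi(D)^{-1}$ and expand $c_k$ in its Fourier series. As operators on $L^2$,
$$\|\tilde c_k\|_{\mathcal D(I)}\le3M,\qquad\|\tilde c_k(t)-c_k(t)\|\le3MQ/N .$$

**Step 2: bounded operators.** Fix a Lipschitz function $0\le\varphi\le1$, equal to $1$ on $\{\frac14\le|\zeta|\le2\}$ and supported in $\{\frac18\le|\zeta|\le4\}$. With $\chi_*(\zeta)=\chi(N\zeta/\Lambda)$, define
$$\sigma_k=(\varphi\chi_*)^{a_k}\mu_k^0,\qquad\psi=\varphi(1-\chi_*)|\zeta|^a+1-\varphi .$$
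These functions of $\zeta$ are bounded and uniformly equicontinuous as $\Lambda/N$ varies. Put
$$L_k=N^{-a_k}\tilde c_k\,\varphi(D/N)^{a_k}\mu_k^\Lambda(D)-\delta_{k0}\,\psi(D/N).$$
Then $\|L\|_{\mathcal D(I)}\le CM$. Uniformly in $t$ and $\Lambda$, as $N\to\infty$,
$$L_k=c_k\,\sigma_k(D/N)-\delta_{k0}\,\psi(D/N)+o(1)\tag{10}$$
in operator norm.

The path $z$ solves $dz=\sum_k(N^{a_k}L_kz+g_k)dW^k$ in $L^2$, where
$$g_k=\varpi(D)f_k+\tilde c_k\big(1-\varphi(D/N)^{a_k}\big)\mu_k^\Lambda(D)z+\delta_{k0}\big(N^a\psi(D/N)-\psi^\Lambda(D)\big)z .$$
The multipliers applied to $z$ here vanish on $\mathcal A_N$ and are $O((N+|\xi|)^a)$. By (9),
$$\|g\|_t\le CN^d\max_{\mathcal A_N}\|\hat f\|_t+\mathfrak o_N(\|v\|_{r,I}+\|f\|_{r,I}),$$
$$|z_{t_0}|\le CN^d\max_{\mathcal A_N}|\hat v(t_0)|+\mathfrak o_N\|v\|_{r,I}.$$

**Step 3: the model set.** Each tuple $(c_k(t,x)\sigma_k(\zeta)-\delta_{k0}\psi(\zeta))_k$ has the form $(\alpha^{a_k}\vartheta_k-\delta_{k0}s)_k$. Here $\vartheta\in\Theta_0$, $\alpha=\varphi\chi_*|\zeta|\in[0,4]$ and $s=\psi\in[0,4^a+1]$.

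Separating the cases $\varphi\le\frac12$ and $\chi_*\le\frac12$ from the rest shows that $\alpha+s\ge\min(\frac1{32},\frac148^{-a})$. Let $\Theta$ be the compact set of all tuples of this form that satisfy these constraints. By Lemma 4(ii), $\Theta\subset\{\lambda<0\}$.

**Step 4: $L(t)$ is modelled on $\Theta$.** Let $h$ be the $L^2$-normalised Dirichlet kernel with frequencies in $[-\sqrt N,\sqrt N]^d$. The map
$$V\phi(y,\xi)=\widehat{h(\cdot-y)\phi}\,(\xi)$$
is an isometry from $L^2(\mathbb T^d)$ into $L^2(\mathbb T^d\times\mathbb Z^d)$. By Plancherel's theorem,
$$\|(Vc-c(y)V)\phi\|^2=\iint|h(x-y)|^2\,|(c(x)-c(y))\phi(x)|^2dx\,dy,$$
$$\|(V\sigma(D/N)-\sigma(\xi/N)V)\phi\|^2=\sum_{\xi,\eta}|\hat h(\xi-\eta)|^2\,|(\sigma(\eta/N)-\sigma(\xi/N))\hat\phi(\eta)|^2 .$$
The first expression is $o(1)\|\phi\|^2$, because $|h|^2$ is a Fejér kernel and $c$ is $M$-Lipschitz. The second is $o(1)\|\phi\|^2$ for $\sigma=\sigma_k$ and $\sigma=\psi$, by equicontinuity.

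Together with (10), this shows that $L(t)$ is $\epsilon$-modelled on $\Theta$ for large $N$. Apply Proposition 6 and put $\kappa=\kappa_2+d$. Since $\hat z(\xi)=\hat v(\xi)$ for $N/2\le|\xi|\le N$, the estimate follows. ∎

## 6. Nonlinear terms and approximate solutions

**Lemma 8.** Let $G(x,y)$ be admissible. Let $Z$ be real valued, with frequencies $|\eta|\le K$ for some $K\ge1$, and with $\sum_\eta\|\hat Z(\eta)\|_{\mathcal D(I)}\le R$. Then, for every $l$,
$$\|\widehat{G(\cdot,Z)}(\eta)\|_{\mathcal D(I)}\le C_l(K/|\eta|)^l .$$
If $H>1/2$, the left side is also at most $C\exp(-\epsilon(|\eta|/K)^\epsilon)$ for some $\epsilon>0$.

*Proof.* Regard $Z$ as a function of $x$ with values in $\mathcal D(I)$. Then $\|\partial_i^jZ\|\le RK^j$.

Faà di Bruno's formula writes $\partial_i^lG(x,Z)$ as a sum over the set partitions of $\{1,\dots,l\}$, of which there are at most $l!$. By (R1), each term is bounded by $C^{l+1}\|G\|_{C^{l+2}(|y|\le R)}K^l$. Integrating by parts $l$ times gives the first bound.

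In the Gevrey case this gives $C_l\le C^{l+1}l!^{s+1}$, and we optimise over $l$. ∎

**Lemma 9 (paralinearisation).** Let $G$ be admissible and $n\ge0$. Let $U$ be real valued with $[\![U]\!]_{n+d+1,I}\le R$. Put $c=\partial_yG(x,U)$ and $f=G(x,U)-c^\flat U$. Then, for large $N$,
$$[\![c]\!]_{3n/4,I}\le C,\qquad\|f\|_{0,I}\le C,\qquad\langle f\rangle_{3n/2-d,N}\le C .$$

*Proof.* By (R1), $G(x,U)$ and $c$ are bounded in $C(\mathbb T^d;\mathcal D(I))$. Since $\sum_\eta\|\hat U(\eta)\|_{\mathcal D(I)}\le C$, the second bound follows.

Fix $t\in I$ and measure sizes in $C(\mathbb T^d;\mathcal D([t,t_1]))$. Split $U=U^-+U^+$ at the frequency $K=N/Q^2$. By (3),
$$U^+=O(e^{-n\omega(t,K)})=O(\varepsilon),\qquad\text{where }\varepsilon=e^{-\frac34n\omega(t,N)}.$$
By Lemma 8, the Fourier coefficients of $G(x,U^-)$ and of $\partial_yG(x,U^-)$ at frequencies above $N/Q$ have negligible sum.

Now $c=\partial_yG(x,U^-)+O(\varepsilon)$. So $\|\hat c(\eta)\|_t\le C\varepsilon$ for $N/2\le|\eta|\le N$, which proves the first bound. It also follows that $c^\flat=\partial_yG(x,U^-)+O(N^d\varepsilon)$. Taylor's formula gives
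$$f=G(x,U^-)-c^\flat U^-+\big(\partial_yG(x,U^-)-c^\flat\big)U^++O(\varepsilon^2).$$
On $\mathcal A_N$, the Fourier coefficients of the first term are negligible and those of the second vanish. The rest is $O(N^d\varepsilon^2)$. ∎

**Approximate solutions.** Let $\Lambda<\infty$. The modes $|\xi|\le2\Lambda$ of (8) form a closed finite-dimensional rough equation with smooth vector fields. It has a unique solution for as long as it stays bounded, and a global one in the linear case. Every other mode then solves a damped equation with additive forcing. This defines $u^\Lambda$.

On a compact existence interval $I=[0,t_1]$, and for $|\xi|>2\Lambda$,
$$\|\hat u^\Lambda(\xi)\|_t\le C|\xi|^a\Big(e^{-t|\xi|^a}|\hat u_0(\xi)|+\max_k\|\hat F_k(\xi)\|_{\mathcal D(I)}\Big).\tag{11}$$
Here $F_k$ is evaluated along $u^\Lambda$. By Lemma 8, the last term is negligible as $|\xi|\to\infty$.

**Passage to the limit.** Suppose that $\|u^\Lambda\|_{r,I}$ stays bounded as $\Lambda\to\infty$, with $r\ge n_1$ in the nonlinear case. Fix $\gamma''\in(1/3,\gamma)$. By Arzelà–Ascoli and interpolation, along a subsequence every mode converges in the controlled norm of exponent $\gamma''$.

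By dominated convergence of the Fourier series, the modes of $F_k(x,\mu_k^\Lambda(D)u^\Lambda)$ converge in that norm too. Hence the limit solves (1). Uniform bounds in $\|\cdot\|_{r,I}$ or $[\![\cdot]\!]_{n,I}$ pass to the limit by lower semicontinuity.

## 7. Linear systems: proof of Theorem 1(a)

**Lemma 10.** Let $\Theta_0$ and $\kappa$ be as in Proposition 7, and let $I=[0,t_1]$. Suppose that $c$ has its symbols in $\Theta_0$, that $\|v\|_{r,I}<\infty$, and that
$$dv=\sum_kc_k\mu_k^\Lambda(D)v\,dW^k-\psi^\Lambda(D)v\,dt .$$
Assume one of the following:

(i) $c$ is admissible and independent of time, and $r\in\mathbb R$;

(ii) $[\![c]\!]_{\frac43(n_1+1+\kappa),I}\le M$ and $r=n_1$.

Then $\|v\|_{r,I}\le C|v(0)|_{r+\kappa}$.

*Proof.* Apply Proposition 7 with $f_k=(c_k-c_k^\flat)\mu_k^\Lambda(D)v$.

In case (i), Peetre's inequality gives
$$\|f\|_{r-a,I}\le C\sum_{|\eta|>N/Q}\langle\eta\rangle^{|r-a|}|\hat c(\eta)|\,\|v\|_{r,I}=\mathfrak o_N\|v\|_{r,I}.$$
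Hence, for $N/2\le|\xi|\le N$,
$$\|\hat v(\xi)\|_t\le CN^\kappa e^{-bN^at}\max_{\mathcal A_N}|\hat v(0)|+\mathfrak o_N\|v\|_{r,I}.\tag{12}$$
In case (ii), inequality (3) gives $\|\hat f(\eta)\|_t\le Ce^{-(n_1+1+\kappa)\omega(t,N)}\|v\|_{n_1,I}$ for all $\eta$. So (12) holds with $CN^{-r-1}$ in place of $\mathfrak o_N$.

Put $E(t)=\|v\|_{r,[0,t]}$. In both cases, applying these bounds on $[0,t]$ gives a fixed $N_1$ such that
$$E(t)\le C|v(0)|_{r+\kappa}+\tfrac12E(t)+C\max_{|\xi|\le N_1}\|\hat v(\xi)\|_{\mathcal D([0,t])}.$$
For these finitely many modes, the equation and (4) give
$$\|\hat v(\xi)\|_{\mathcal D([s,t])}\le C|v(s)|_r+C(t-s)^\rho E(t).$$
For a fixed small $h$, absorption gives $E(t)\le C|v(0)|_{r+\kappa}$ when $t\le h$. Gluing $[0,s]$ to $[s,t]$ gives $E(t)\le C|v(0)|_{r+\kappa}+CE(s)$ when $t-s\le h$. Finitely many such steps cover $I$. ∎

*Proof of Theorem 1(a).* Let $\Theta_0$ be the set of symbols, and choose any $r$ with $|u_0|_{r+\kappa}<\infty$. By (11), $\|u^\Lambda\|_{r,[0,T]}$ is finite. Lemma 10(i) bounds it uniformly in $\Lambda$, so the limit is a solution satisfying the stated estimate.

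Lemma 10(i) with $\Lambda=\infty$ gives uniqueness. Inequality (12) gives smoothness at positive times. ∎

## 8. Nonlinear systems: proof of Theorem 2

The set $\{\lambda<0\}$ is open by Lemma 4. Choose in it a compact neighbourhood $\Theta_0$ of $\Sigma$. Take $\kappa$ from Proposition 7 and put $n_0=5n_1+2\kappa$. For $n\ge n_0$,
$$\tfrac34(n-n_1)\ge\tfrac43(n_1+1+\kappa),\qquad\tfrac32(n-n_1)-d\ge n+1+\kappa.\tag{13}$$

**Step 1: a gain of regularity.** Let $u$ solve (8) on $I$ with $[\![u]\!]_{n,I}\le R$. Put $U_k=\mu_k^\Lambda(D)u$ and $c_k=\partial_yF_k(x,U_k)$, and suppose that $c$ has its symbols in $\Theta_0$.

Lemma 9 applies with $n-n_1$ in place of $n$. By (13), both $\sum_\eta\langle\eta\rangle\|\hat c(\eta)\|_{\mathcal D(I)}$ and $\langle f\rangle_{n+1+\kappa,N}$ are bounded. Proposition 7 gives, for large $N$ and $N/2\le|\xi|\le N$,
$$\|\hat u(\xi)\|_t\le C_Re^{\kappa\omega(t_0,N)-bN^a(t-t_0)}\max_{\mathcal A_N}|\hat u(t_0)|+C_Re^{-(n+1)\omega(t,N)}.\tag{14}$$
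If $t_0=0$ and $u_0\in\mathsf H^{n+\kappa+1}$, then (2) turns this into
$$\|\hat u(\xi)\|_t\le C_Re^{-(n+1)\omega(t,N)}.\tag{15}$$

**Step 2: existence.** Put
$$R=1+|u_0|_n+\sup_\Lambda\sum_k\big|F_k(\cdot,\mu_k^\Lambda(D)u_0)\big|_n .$$
This is finite by the usual composition estimate in $\mathsf H^n$. Choose $\delta>0$ such that the symbols lie in $\Theta_0$ whenever $\|U_k-\mu_k(D)u_0\|_\infty\le2\delta$ for all $k$.

Let $E(t_1)=[\![u^\Lambda]\!]_{n,[0,t_1]}$. Then $E(0)\le R-1$. The function $E$ is continuous on the existence interval. Indeed, each mode is controlled with the better exponent $\gamma'$, and by (11) the weighted norms of the modes tend to zero locally uniformly as $|\xi|\to\infty$.

We claim that, for small $\tau$ and all large $\Lambda$,
$$t_1\le\tau\ \text{ and }\ E(t_1)\le R\quad\Longrightarrow\quad E(t_1)\le R-\tfrac12 .$$
First,
$$\|U_k(t)-\mu_k(D)u_0\|_\infty\le CR\tau^\gamma+o_{\Lambda\to\infty}(1)\le\delta,$$
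so Step 1 applies. By (15), the modes with $|\xi|>N_1$ contribute at most $\frac12$ to $E(t_1)$, for some $N_1$ independent of $\tau$ and $\Lambda$.

For $|\xi|\le N_1\le\Lambda$, inequality (4) gives
$$\|\hat u^\Lambda(\xi)\|_t\le(R-1)\langle\xi\rangle^{-n}+C_R\tau^\rho .$$
For these modes, $e^{n\omega(\tau,|\xi|)}\to\langle\xi\rangle^n$ as $\tau\to0$. This proves the claim.

By continuity, $u^\Lambda$ exists on $[0,\tau]$ and satisfies $E(\tau)\le R$. Passing to the limit gives a solution $u$ with $\|\mu_k(D)(u(t)-u_0)\|_\infty\le\delta$.

**Step 3: smoothing.** Suppose $[\![u]\!]_{n',[t_0,\tau]}<\infty$ with $n'\ge n_0$, and let $s>t_0$. For $t\ge s$, the first term in (14) is negligible. Hence $[\![u]\!]_{n'+1,[s,\tau]}<\infty$, and induction gives smoothness at positive times. If $u_0$ is smooth, the same induction with (15) gives smoothness on $[0,\tau]$.

**Step 4: uniqueness and stability.** Let $\tilde u$ be another solution with finite $[\![\cdot]\!]_{n_0}$-norm. The difference $v=\tilde u-u$ solves the linear equation with coefficients
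$$c_k=\int_0^1\partial_yF_k\big(x,\mu_k(D)(u+sv)\big)\,ds .$$
By Lemma 9 and (13), these satisfy the regularity assumption of Lemma 10(ii).

If $v=0$ on $[0,t_*]$, then the symbols of $c$ lie in $\Theta_0$ on a slightly longer interval. Lemma 10 gives $v=0$ there. This proves uniqueness.

Finally, the choices in Step 2 are uniform for data in a small neighbourhood of $u_0$. For any two of the resulting solutions, $c$ has its symbols in $\Theta_0$ on all of $[0,\tau]$. Lemma 10(ii) gives the Lipschitz bound. ∎

**Remark (deterministic signals).** Let $\mathbf W$ be any geometric rough path whose increments have homogeneous norm $o(|t-s|^H)$, uniformly. Then Theorems 1(a) and 2 hold for $C^\infty$ coefficients under Petrovskii's condition on $\theta_0$, with $\nu=1$ and $\omega=\log(e+N)$.

To see this, let $\lambda(\theta)$ be the largest real part of an eigenvalue of $\theta_0$. Choose $B$ with $\sup_\Theta|e^{B\theta_0}|\le\frac14$. The rescaled blocks tend to zero uniformly, so Step 1 of Proposition 6 bounds every full block by $\frac12$. This gives (5). The rest is unchanged, with $Q=N^{1/10}$. In particular, this covers $\eta$-Hölder signals as in [1], with noise of any order below $a\eta$.

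## 9. Ill-posedness: proof of Theorem 1(b)

Put $P_k=c_k\mu_k(D)$. Choose $x_0$ and a unit vector $\xi_0$ such that $\theta=\theta(x_0,\xi_0)$ has $\lambda:=\lambda(\theta)>0$. We test solutions against growing approximate solutions of the backward adjoint equation.

**Step 1: wave packets.** For a Schwartz function $\phi$ on $\mathbb R^d$, let $E_N\phi$ be the periodisation of
$$e^{iN\xi_0\cdot(x-x_0)}\phi\big(\sqrt N(x-x_0)\big).$$
Let $\Gamma\subset[0,\infty)$ be the additive monoid generated by $\frac12$ and by the differences between $a_k$ and the degrees occurring in $\mu_k$. It is locally finite. Let $\mathcal G_r$ be the space of functions $p(y)e^{-|y|^2}$, where $p$ is a $\mathbb C^q$-valued polynomial of degree at most $2r$, with the $L^2$ norm.

In the variable $y=\sqrt N(x-x_0)$, the operator $P_k^*$ acts on the profile $\phi$ as
$$\mu_k(N\xi_0+\sqrt ND_y)^*\,c_k(x_0+y/\sqrt N)^* .$$
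Cutting $\mu_k$ off smoothly to $|\xi/N-\xi_0|\le\frac12$ costs $O(N^{-\infty})$. Now expand $c_k$ and each homogeneous part of $\mu_k$ by Taylor's formula. For all $K$ and $l$ we obtain
$$N^{-a_k}P_k^*E_N\phi=\sum_{r\in\Gamma,\ r\le K}N^{-r}E_NP_{k,r}\phi+O_{C^l}(N^{l-K}).$$
Here $P_{k,0}=\theta_k^*$, and $P_{k,r}$ is a polynomial in $(y,D_y)$ of degree at most $2r$. So $P_{k,r}$ maps $\mathcal G_{r'}$ into $\mathcal G_{r+r'}$.

On the finite-dimensional space $\bigoplus_{r\in\Gamma,\,r\le K}\mathcal G_r$, define
$$\mathcal E_N\phi=\sum_rN^{-r}E_N\phi_r,\qquad(\mathcal P_k\phi)_r=\sum_{r'+r''=r}P_{k,r'}\phi_{r''}.$$
Then
$$\|\mathcal E_N\phi\|_{C^l}\le CN^l|\phi|,\qquad\|(P_k^*\mathcal E_N-N^{a_k}\mathcal E_N\mathcal P_k)\phi\|_{C^l}\le CN^{a+l-K}|\phi|.\tag{16}$$
The matrices $\mathcal P_k^*$ are block triangular, and their diagonal blocks are direct sums of copies of $\theta_k$. A common diagonal conjugation makes the other blocks arbitrarily small. Lemma 4(i) therefore gives $\lambda(\mathcal P^*)\le\lambda$.

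**Step 2: growth.** Fix $\epsilon>0$ with $2\epsilon<\min(\Gamma\setminus\{0\})$. For an integer $A\ge1$, put
$$K=K_0+2a+A\lambda+1,\qquad t_N=N^{-a}\lfloor A\log N\rfloor .$$
Solve $d\phi=-\sum_kN^{a_k}\mathcal P_k\phi\,dW^k$ backwards on $[0,t_N]$. Thus $\phi(t)=\Psi(t_N,t)^*\phi(t_N)$, where $\Psi$ is the forward propagator of $(N^{a_k}\mathcal P_k^*)_k$. The component $\phi_0$ solves the corresponding equation for $\theta$. Choose a unit terminal value in $\mathcal G_0$ that maximises $|\phi_0(0)|$.

With probability tending to one as $N\to\infty$,
$$|\phi_0(0)|\ge N^{A\lambda-\epsilon},\qquad\sup_{t\le t_N}|\phi(t)|\le N^{A\lambda+\epsilon}.\tag{17}$$
The first bound follows from self-similarity and the definition of $\lambda$. For the second, rescale and shift the terminal time to zero, using a two-sided fractional Brownian motion. Then apply Kingman's theorem for the inverse shift, and use (R3) between integer times.

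Consequently, almost surely, for every $A$ the bounds (17) hold for infinitely many $N$. Fix such a sample, and consider only these $N$. The deterministic estimate (7) gives
$$\|\phi\|_{\mathcal D([0,t_N])}\le CN^{K_0+a+A\lambda+\epsilon}.$$

**Step 3: Baire category.** Let $Y_j$ be the set of smooth data that have a solution with $\|u\|_{-j,[0,1/j]}\le j$. It suffices to show that every $Y_j$ is nowhere dense.

Put $l=j+d+1$. For $u_0\in Y_j$ and large $N$, the product rule gives
$$d\langle u,\mathcal E_N\phi\rangle=\sum_k\big\langle u,(P_k^*\mathcal E_N-N^{a_k}\mathcal E_N\mathcal P_k)\phi\big\rangle\,dW^k .$$
Integrate over $[0,t_N]$. By (16), (4) and the choice of $K$,
$$|\langle u_0,\mathcal E_N\phi(0)\rangle|\le CN^l\qquad(u_0\in Y_j).$$

Suppose the closure of $Y_j$ has an interior point. It is convex and symmetric, so it contains a neighbourhood of zero. For some $l'$ independent of $A$, we then have
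$$|\langle u_0,\mathcal E_N\phi(0)\rangle|\le CN^l\|u_0\|_{C^{l'}}$$
for all real smooth $u_0$, and hence for all complex ones. Take $u_0=\mathcal E_N\phi(0)$. By (17) and the choice of $\epsilon$, the term $E_N\phi_0(0)$ dominates its $L^2$ norm. We obtain
$$N^{-d/2+2A\lambda-2\epsilon}\le CN^{l+l'+A\lambda+\epsilon}$$
for infinitely many $N$. This is false for large $A$. ∎

## 10. Proof of Proposition 3

Choose $1<\nu'<\nu''<\nu$, and put $\hat f(\xi)=\exp(-\log^{\nu'}\langle\xi\rangle)$. Then $f$ is smooth. Any solution satisfies
$$\hat u(t,N)=\hat f(N)\int_0^t\exp\big(-N^a(t-s)+N^{aH}(W_t-W_s)\big)\,ds .$$
Fix a rational $\tau>0$. Put $L=\log^{\nu''}N$ and $h=LN^{-a}$.

The variables $h^{-H}(W_{(i+1)h}-W_{ih})$ with $(i+1)h\le\tau$ are standard Gaussians. Their correlations are at most $2^{2H-1}-1<1$. By Slepian's lemma, for some $c>0$ their maximum exceeds $c\sqrt{\log N}$ with probability tending to one. Almost surely, this happens for infinitely many $N$.

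For such an $N$ and a maximising $i$, take $t=(i+1)h$ and $s\in[ih,\,ih+N^{-2a}]$. Since $W$ is $\frac12$-Hölder, $N^{aH}|W_s-W_{ih}|=o(1)$. So for large $N$ the exponent in the integral is at least
$$-L+cL^H\sqrt{\log N}-1\ge L,$$
because $L^{1-H}=o(\sqrt{\log N})$. Hence, for infinitely many $N$,
$$\sup_{t\le\tau}|\hat u(t,N)|\ge N^{-2a}\exp\big(\log^{\nu''}N-\log^{\nu'}(e+N)\big).$$
This grows faster than every power of $N$, so $\|u\|_{r,[0,\tau]}=\infty$ for all $r$. ∎

## References

1. D. Addona, L. Lorenzi, G. Tessitore, *Regularity results for non-linear Young equations and applications*, arXiv:2110.03248.
2. D. Addona, L. Lorenzi, G. Tessitore, *Space regularity of evolution equations driven by rough paths*, arXiv:2404.10650.
3. M. Gubinelli, S. Tindel, *Rough evolution equations*, Ann. Probab. 38 (2010).
4. A. Gerasimovičs, A. Hocquet, T. Nilssen, *Non-autonomous rough semilinear PDEs and the multiplicative sewing lemma*, J. Funct. Anal. 281 (2021).
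5. A. Hocquet, A. Neamţu, *Quasilinear rough evolution equations*, arXiv:2207.04787.
6. A. Blessing Neamţu, D. Crisan, O. Lang, *Well-posedness and Hurst parameter estimation for fluid equations driven by fractional transport noise*, arXiv:2604.05910.
7. P.-L. Lions, P. Souganidis, *Fully nonlinear stochastic partial differential equations*, C. R. Acad. Sci. Paris 326 (1998).
8. A. Hocquet, M. Hofmanová, T. Nilssen, *Unbounded rough drivers, rough PDEs and applications*, arXiv:2501.01186.
9. N. Krylov, B. Rozovskii, *Stochastic evolution equations*, J. Soviet Math. 16 (1981).
10. A. Agresti, M. Veraar, *Nonlinear parabolic stochastic evolution equations in critical spaces, Part I*, Nonlinearity 35 (2022).
11. K. Du, J. Liu, F. Zhang, *Stochastic Hölder continuity of random fields governed by a system of stochastic PDEs*, Ann. Inst. H. Poincaré Probab. Statist. 56 (2020).
12. Z. Brzeźniak, M. Veraar, *Is the stochastic parabolicity condition dependent on $p$ and $q$?*, Electron. J. Probab. 17 (2012).
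13. S. Lototsky, J. Zhong, *Stochastic evolution systems with constant coefficients*, Stoch. PDE Anal. Comput. 1 (2013).
14. L. Arnold, H. Crauel, V. Wihstutz, *Stabilization of linear systems by noise*, SIAM J. Control Optim. 21 (1983).
15. P. Friz, M. Hairer, *A Course on Rough Paths*, 2nd ed., Springer, 2020.
16. L. Coutin, A. Lejay, *Perturbed linear rough differential equations*, Ann. Math. Blaise Pascal 21 (2014).
17. T. Cass, C. Litterer, T. Lyons, *Integrability and tail estimates for Gaussian rough differential equations*, Ann. Probab. 41 (2013).
18. P. Friz, S. Riedel, *Integrability of (non-)linear rough differential equations and integrals*, arXiv:1104.0577.
19. W.-K. Chen, N. Dafnis, G. Paouris, *Improved Hölder and reverse Hölder inequalities for Gaussian random vectors*, Adv. Math. 280 (2015).
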